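\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Pseudospectrum enclosures of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical ranges and norms of shifted inverses of a closed operator are
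combined into an enclosure of its $\eps$-pseudospectrum which is contained in
that of Frommer, Jacob, Vorberg, Wyss and Zwaan. For matrices and operators with
compact resolvent, and for all $\eps$ outside a discrete set, $m$ suitably placed
shifts give an error $O(m^{-4})$ on compact sets. The error of the earlier
enclosure is in general at least of order $m^{-1}$. A $4\times4$ matrix shows that
no method using the same information can improve the exponent four. The results
are carried over to discretizations. For linear finite elements with mesh size
$h$ they give guaranteed enclosures with error $O(m^{-4}+h^2)$.
\end{abstract}

\section{Introduction}

A superset of the $\eps$-pseudospectrum $\sigma_\eps(A)$ of an operator $A$
certifies a resolvent bound at every point of its complement. Such bounds are
needed in the stability analysis of non-normal problems, see \cite{TE}. It is
therefore natural to ask how small a superset can be obtained from the resolvent
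$R_s=(A-s)^{-1}$ at a limited number of shifts $s$.

Hochstenbach, Singer and Zachlin \cite{HSZ} used the numerical ranges $W(R_s)$ to
enclose eigenvalues. Frommer, Jacob, Vorberg, Wyss and Zwaan
\cite[Theorem~2.2]{FJVWZ} extended this to pseudospectra. If $S$ is a set of shifts
with $\eps\sup_{s\in S}\|R_s\|<1$, their result reads
\begin{equation}\label{eq:old}
\sigma_\eps(A)\subset\bigcap_{s\in S}F_\eps(s),\qquad
F_\eps(s)=\bigl(B_{\delta_s}(W(R_s))\bigr)^{-1}+s,
\end{equation}
where $\delta_s=\|R_s\|^2\eps/(1-\|R_s\|\eps)$ and $B_\delta$ denotes the
$\delta$-neighborhood. They also show that $W(R_s)$ may be replaced by numerical
ranges of approximating matrices. Their optimality result
\cite[Theorem~2.5]{FJVWZ} takes every point outside the closed pseudospectrum as a
shift and gives no rate for finitely many shifts.

Other approaches rely on different information. Sirkovi\'c \cite{Sir} bounds
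pseudospectra of large matrices by means of sampled singular values and singular
vectors. Convergent supersets built from local truncations are known for
band-dominated operators \cite{CCL} and for a class of unbounded operators
\cite{BLW}. Boffi, Hu, Liang and Zerbinati \cite{BHLZ} derive two-sided
pseudospectral inclusions for finite element methods from the norm convergence of
solution operators.

In this article we keep the information used in \eqref{eq:old} but process it
differently. We invert a cylinder $\Cyl_s\subset\R^3$ over $W(R_s)$, intersect in
$\R^3$, and pass to a neighborhood only at the end. This gives
\begin{equation}\label{eq:new}
\sigma_\eps(A)\subset E_\eps(S):=
\Bigl\{\lambda\in\C\Bigm|\dist\Bigl(\lambda,\bigcap_{s\in S}(\Cyl_s^{-1}+s)\Bigr)<\eps\Bigr\}
\end{equation}
for all $\eps>0$. The set $E_\eps(S)$ is contained in the enclosure \eqref{eq:old}
whenever the latter is defined, see Theorem~\ref{theo:encl}. For every closed
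operator, shifts on a fixed family of parallel lines give equality in
\eqref{eq:new}, see Theorem~\ref{theo:exact}.

Our main result concerns finitely many shifts. Let $A$ be a matrix or have compact
resolvent, and let $Q\subset\C$ be compact. For all $\eps>0$ outside a set which
can accumulate only at $0$, we construct sets $S_m$ of at most $m$ shifts with
\begin{equation}\label{eq:rate}
E_\eps(S_m)\cap Q\subset\sigma_{\eps+Cm^{-4}}(A),
\end{equation}
see Proposition~\ref{prop:regular} and Theorem~\ref{theo:rate}. In
Section~\ref{sec:opt} we prove two lower bounds. Under a mild non-normality
condition, \eqref{eq:old} has error at least $c/m$ for every choice of $m$ shifts.
Moreover, no enclosure based on $W(R_s)$ and $\|R_s\|$ can improve the order in
\eqref{eq:rate}, even for one fixed $4\times4$ matrix. Sections~\ref{sec:strong}
and~\ref{sec:unif} treat discretizations.

These rates count shifts, not arithmetic operations. The sets $S_m$ depend on $A$,
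$Q$ and $\eps$, and we do not study the cost of finding them.

The geometric background of \eqref{eq:new} is classical. It is the Davis--Wielandt
shell and its covariance under M\"obius transformations \cite{Davis}, see also
\cite{Lakos}. Bounding this set by constraints taken from several sample points
is also the idea behind the successive constraint method in \cite{Sir}. The fourth
order arises because one numerical range determines the resolvent norm along a
whole curve.

We use the following notation. Throughout, $A$ is a closed, densely defined
operator on a complex Hilbert space $H\ne\{0\}$ with resolvent set $\varrho(A)$. We
put $g(\lambda)=\|R_\lambda\|^{-1}$ on $\varrho(A)$ and $g=0$ on the spectrum
$\sigma(A)$, so that $\sigma_\eps(A)=\set{\lambda}{g(\lambda)<\eps}$. We identify
$\C$ with $\C\times\{0\}\subset\C\times\R=\R^3$. For $p=(a,v)\neq0$ let
$p^{-1}=(\bar a,v)/|p|^2$. This involution extends $z\mapsto1/z$ and satisfies
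\begin{equation}\label{eq:inv}
|p^{-1}-q^{-1}|=\frac{|p-q|}{|p|\,|q|}.
\end{equation}
Finally, $U^{-1}=\set{p^{-1}}{p\in U\setminus\{0\}}$, and $B_\delta(U)$ is the open
$\delta$-neighborhood in $\C$ of a set $U\subset\C$.

\section{Pseudospectrum enclosures using inverted cylinders}

With a view to discretizations we allow inexact information from the start. Let
$S\subset\varrho(A)$. By \emph{data} on $S$ we mean sets $K_s\subset\C$ and numbers
$M_s$ with
\[W(R_s)\subset K_s,\qquad \|R_s\|\le M_s,\qquad s\in S.\]
The data are \emph{exact} if equality holds in both relations. They have
\emph{tolerance} $\delta\ge0$ if $\dist(w,W(R_s))\le\delta$ and
$M_s\le\|R_s\|+\delta$ for all $s\in S$ and $w\in K_s$. We define
\[\Cyl_s=\set{(w,u)\in K_s\times\R}{|w|^2+u^2\le M_s^2},\qquad
Z_S=\bigcap_{s\in S}(\Cyl_s^{-1}+s),\]
with $Z_\varnothing=\R^3$, and
\[g_S(\lambda)=\dist(\lambda,Z_S),\qquad
E_\eps(S)=\set{\lambda\in\C}{g_S(\lambda)<\eps}.\]

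Let $Z\subset\R^3$ consist of all points
\[\bigl(\ip{Ax}{x},\|Ax-\ip{Ax}{x}x\|\bigr)\quad\text{and}\quad
\bigl(\overline{\ip{A^*x}{x}},\|A^*x-\ip{A^*x}{x}x\|\bigr),\]
where $x$ is a unit vector in $\D(A)$ or $\D(A^*)$, respectively. The points of the
first kind form the Davis--Wielandt shell in half-space coordinates. The next
lemma restates the properties of the shell that we need.

\begin{lemma}\label{lem:shell}
We have $g(\lambda)=\dist(\lambda,Z)$ for all $\lambda\in\C$. In particular $g$ is
$1$-Lipschitz. Moreover, $Z\subset Z_S$ for all data on $S$.
\end{lemma}
\begin{proof}
Let $p=(a,v)\in Z$ belong to the vector $x$. By Pythagoras' theorem, $|p-\lambda|$
equals $\|(A-\lambda)x\|$ or $\|(A^*-\bar\lambda)x\|$, respectively. For
$\lambda\in\varrho(A)$ the infima of both expressions over $x$ equal $g(\lambda)$.
Conversely, if both infima are positive, then $A-\lambda$ is injective with closed
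and dense range, so $\lambda\in\varrho(A)$. This proves the first assertion.

Let $s\in S$. For a point of the first kind, $y=(A-s)x/|p-s|$ is a unit vector with
$R_sy=x/|p-s|$. For one of the second kind, $y=(A^*-\bar s)x/|p-s|$ is a unit vector
with $R_s^*y=x/|p-s|$. In both cases
\[\ip{R_sy}{y}=\frac{\overline{a-s}}{|p-s|^2},\qquad \frac1{|p-s|}\le\|R_s\|,\]
and hence $(p-s)^{-1}\in\Cyl_s$.
\end{proof}

\begin{theo}\label{theo:encl}
Let data on $S\subset\varrho(A)$ be given and let $\eps>0$. Then:
\begin{enumerate}
\item $g_S\le g$, and hence $\sigma_\eps(A)\subset E_\eps(S)$.
\item If $s\in S$ and $\eps M_s<1$, then
\[E_\eps(S)\subset\bigl(B_{\delta'}(K_s)\bigr)^{-1}+s,\qquad
\delta'=\frac{M_s^2\eps}{1-M_s\eps}.\]
For exact data the right-hand side is $F_\eps(s)$.
\end{enumerate}
\end{theo}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:shell}. For (b) let $p\in Z_S$ and
$|p-\lambda|<\eps$. Then $|p-s|\ge1/M_s$ and $|\lambda-s|>1/M_s-\eps>0$. By
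\eqref{eq:inv}, the first component $w\in K_s$ of $(p-s)^{-1}$ satisfies
\[|w-(\lambda-s)^{-1}|\le\frac{|p-\lambda|}{|p-s|\,|\lambda-s|}<\delta'.\qedhere\]
\end{proof}

The following lower bound implies that, for exact data, $g_S=g$ on the whole set
$\set{\lambda}{|\lambda-s|=g(\lambda)}$, for every $s\in S$.

\begin{lemma}\label{lem:contact}
Suppose that the data have tolerance $\delta$. If $s\in S$ and
$|\lambda-s|\le g(\lambda)$, then
\[g_S(\lambda)\ge|\lambda-s|-4\delta|\lambda-s|^2.\]
\end{lemma}
\begin{proof}
Put $\mu=\lambda-s$. For every unit vector $y$ we have
\[\|y-\mu R_sy\|=\|(A-\lambda)R_sy\|\ge|\mu|\,\|R_sy\|.\]
Squaring gives $2\Real(\mu\ip{R_sy}{y})\le1$. Hence
$1-2\Real(\mu w)\ge-2\delta|\mu|$ for all $w\in K_s$. Every $p\in Z_S$ has the form
$p=(w,u)^{-1}+s$ with $w\in K_s$, and then
\[|p-\lambda|^2=|\mu|^2+|p-s|^2\bigl(1-2\Real(\mu w)\bigr).\]
If $r=|p-\lambda|<|\mu|$, this yields $|\mu|^2-r^2\le2\delta|\mu|(|\mu|+r)^2$ and
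therefore $|\mu|-r\le4\delta|\mu|^2$.
\end{proof}

As a first consequence, the pseudospectrum can be recovered from shifts whose
position does not depend on $A$.

\begin{theo}\label{theo:exact}
Let $d,h>0$ and $\eps>d/2$, and let the data be exact.
\begin{enumerate}
\item If $S=\varrho(A)\cap(\R+id\Z)$, then $E_\eps(S)=\sigma_\eps(A)$.
\item If $S=\varrho(A)\cap(h\Z+id\Z)$, then
$\sigma_\eps(A)\subset E_\eps(S)\subset\sigma_{\eps+h}(A)$.
\end{enumerate}
\end{theo}
\begin{proof}
(a) Let $g(\lambda)\ge\eps$ and $d/2\le r<\eps$. There is $s\in\R+id\Z$ with
$|\lambda-s|=r$. Since $g(s)\ge g(\lambda)-r>0$, we have $s\in S$.
Lemma~\ref{lem:contact} gives $g_S(\lambda)\ge r$. Letting $r\to\eps$, we obtain
$\lambda\notin E_\eps(S)$.

(b) Let $g(\lambda)\ge\eps+h$. Choose $z\in\R+id\Z$ with $|z-\lambda|=\eps$ and
$\Real z\ge\Real\lambda$. The first lattice point $s$ on the ray $z+[0,\infty)$
satisfies $\eps\le|\lambda-s|<\eps+h$. As before, $s\in S$ and
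$g_S(\lambda)\ge\eps$.
\end{proof}

In contrast, \eqref{eq:old} can be a strict inclusion for a self-adjoint $2\times2$
matrix even if all admissible shifts are used \cite[Example~2.7]{FJVWZ}.

\begin{remark}
For $p=(a,v)$ and $q=|p|^2$, both $|p-s|^2$ and $|p-\lambda|^2$ are affine functions
of $(a,q)$. If $S$ is finite and the $K_s$ are convex polygons, then
$g_S(\lambda)^2$ is thus the minimum of an affine function of three real variables,
subject to finitely many linear inequalities and $q\ge|a|^2$.
\end{remark}

\section{Convergence in the number of shifts}

Let $Q\subset\C$ be compact. We call $\eps>0$ \emph{regular for $Q$} if there are
$\tau\in(0,\eps)$ and finitely many $C^2$ maps
$\Psi_k:[0,1]\times[-\tau,\tau]\to\C$ with
\begin{equation}\label{eq:chart}
g(\Psi_k(x,y))=\eps+y
\end{equation}
whose ranges cover $\set{\lambda\in Q}{|g(\lambda)-\eps|\le\tau}$. The maps need not
be injective, and the boundary of $\sigma_\eps(A)$ may have corners. The condition
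persists if $\tau$ is decreased.

We use two facts from real analytic geometry. By the uniformization theorem
\cite[Theorem~0.1]{BM}, a closed subanalytic set is the image of a real analytic
manifold of the same dimension under a proper real analytic map. Further, a real
analytic function on a compact manifold has only finitely many critical values
\cite{SS}.

\begin{prop}\label{prop:regular}
Suppose that $A$ has compact resolvent, which includes the case $\dim H<\infty$.
Let $Q$ be compact and $\eps_0>0$. Then all but finitely many $\eps\ge\eps_0$ are
regular for $Q$.
\end{prop}
\begin{proof}
The compact self-adjoint operator $R_\lambda^*R_\lambda$ depends real analytically
on $\lambda\in\varrho(A)$. Fix $\lambda_0\in\varrho(A)$ and a small circle which
separates the eigenvalue $\|R_{\lambda_0}\|^2$ from the rest of the spectrum of
$R_{\lambda_0}^*R_{\lambda_0}$. For $\lambda$ near $\lambda_0$ the associated Riesz
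projection is real analytic and of constant finite rank $r$. Hence the eigenvalues
inside the circle are the roots of a monic polynomial $q(\lambda,\cdot)$ of degree
$r$ with real analytic coefficients. All roots are real, so the largest one,
$t=g(\lambda)^{-2}$, is characterized by
\[q(\lambda,t)=0,\qquad\partial_t^jq(\lambda,t)\ge0,\quad j=1,\dots,r.\]
Choose $L$ with $Q\subset B_L(0)$. It follows that
\[X=\set{(\lambda,g(\lambda))}{|\lambda|\le L,\ g(\lambda)\ge\eps_0/2}\]
is a compact semianalytic set of dimension at most two. By uniformization,
$X=\varphi(N)$ with a compact real analytic manifold $N$ and a real analytic map
$\varphi=(\varphi_1,\varphi_2):N\to\C\times\R$. Multiplying components of $N$ by
circles if necessary, we may assume that $N$ is a surface.

Let $\eps\ge\eps_0$ not be one of the finitely many critical values of $\varphi_2$.
The compact set $\varphi_2^{-1}(\eps)$ is covered by the interiors of finitely many
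coordinate rectangles in which $\varphi_2=\eps+y$. For small $\tau\le\eps_0/2$ they
also cover $\varphi_2^{-1}([\eps-\tau,\eps+\tau])$. Since
$g\circ\varphi_1=\varphi_2$, the restrictions of $\varphi_1$ to these rectangles
provide the maps $\Psi_k$.
\end{proof}

We now come to the main result. The idea is to place curves on which $g_S=g$ at
distance $O(m^{-2})$ on both sides of the boundary of $\sigma_\eps(A)$. Between
them, a distance function can lose only the square of this width.

\begin{theo}\label{theo:rate}
Let $\eps$ be regular for the compact set $Q$. Then there exist $C>0$, a compact
set $Q'\subset\varrho(A)$ and sets $S_m\subset Q'$ with at most $m$ elements such
that
\[E_\eps(S_m)\cap Q\subset\sigma_{\eps+C(m^{-4}+\delta)}(A)\]
for all $m\in\N$, all $\delta\ge0$ and all data on $S_m$ with tolerance $\delta$.
\end{theo}
\begin{proof}
Since $g$ is bounded on $Q$, it suffices to consider large $m$ and small $\delta$.
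Let $L\ge1$ bound the first and second derivatives of the maps
$\Psi_1,\dots,\Psi_{k_0}$ and put $L_1=L+2L^2/\eps$. We decrease $\tau$ so that
$L\tau\le\eps/8$ and $L_1\tau\le1$. A dot denotes the scalar product of $\R^2$.

\emph{Step 1: a single shift.}
Let $\Psi$ be one of the maps, $x_0\in[0,1]$ and $|y_0|\le\tau/2$. Since $g$ is
$1$-Lipschitz, \eqref{eq:chart} implies $|\Psi_y+\alpha\Psi_x|\ge1$ for all
$\alpha\in\R$, first at interior points and then everywhere by continuity. Hence
there is a unit vector $\nu$ with $\nu\cdot\Psi_x=0$ and $\nu\cdot\Psi_y\ge1$ at
$(x_0,y_0)$. We set
\begin{equation}\label{eq:shift}
s=\Psi(x_0,y_0)+(\eps+y_0)\nu,\qquad f(x,y)=|\Psi(x,y)-s|-(\eps+y).
\end{equation}
At $(x_0,y_0)$ we have $f=f_x=0$ and $\beta:=-f_y\ge2$. There is $r_1>0$ such that
$|\Psi-s|\ge\eps/2$ at all points of the rectangle within distance $r_1$ of
$(x_0,y_0)$. At these points Taylor's formula gives
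\begin{equation}\label{eq:taylor}
|f(x,y)+\beta(y-y_0)|\le c_1\bigl(|x-x_0|^2+|y-y_0|^2\bigr).
\end{equation}
The constants $r_1,c_1>0$ can be chosen independently of $\Psi$, $x_0$ and $y_0$.

With $t_0=\min\{r_1,\tau/2,1/c_1\}$, the Lipschitz property and \eqref{eq:taylor}
yield
\[g(s)\ge-f(x_0,y_0+t_0)\ge t_0.\]
So all shifts \eqref{eq:shift} lie in a fixed compact subset of $\varrho(A)$.

Now let $\ell>0$ be small, $\omega=c_1\ell^2$ and $|x-x_0|\le\ell$. By
\eqref{eq:taylor},
\[f(x,y_0-\omega)>0>f(x,y_0+\omega).\]
Thus $f(x,y)=0$ for some $y$ with $|y-y_0|\le\omega$. If $s\in S$, then
Lemma~\ref{lem:contact} shows that this $y$ satisfies
\begin{equation}\label{eq:node}
g_S(\Psi(x,y))\ge\eps+y-\theta,\qquad\theta:=16\eps^2\delta.
\end{equation}

\emph{Step 2: choice of the shifts.}
Let $Q_0=\set{\lambda\in Q}{g(\lambda)\ge\eps+\tau/4}$ and fix a finite $\tau/8$-net
$S_0\subset Q_0$ of $Q_0$. Let $j=\lfloor(m-|S_0|)/(3k_0)\rfloor$ and $\ell=1/j$.
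The set $S=S_m$ consists of $S_0$ and of the shifts \eqref{eq:shift} for all $\Psi_k$
and
\[x_0\in\{\ell,2\ell,\dots,1\},\qquad y_0\in\{-\omega,2\omega,\tau/2\}.\]
(If $k_0=0$, only $S_0$ and Step~4 are needed.) Then $|S|\le m$ and
$\omega=O(m^{-2})$. We may assume that $3\omega<\tau/4$ and $\theta\le\eps/4$. By
Step~1, for each $\Psi$ and each $x\in[0,1]$ the estimate \eqref{eq:node} holds at
three points
\[y_1\in[-2\omega,0],\qquad y_2\in[\omega,3\omega],\qquad y_3\in[\tau/4,\tau].\]

\emph{Step 3: interpolation.}
Fix $\Psi$, $x$ and $p\in Z_S$, and put $\chi(y)=|\Psi(x,y)-p|$. On $[-\tau,\tau]$ we
have $\chi\ge\chi(y_2)-2L\tau\ge\eps/2$. Consequently
\[\chi''\le|\Psi_{yy}|+|\Psi_y|^2/\chi\le L_1.\]
The function $\chi(y)+\frac{L_1}2(y-y_i)(y_{i+1}-y)$ is therefore concave, and
\eqref{eq:node} gives
\[\chi(y)\ge\eps+y-\theta-\frac{L_1}2(y-y_i)(y_{i+1}-y),\qquad y_i\le y\le y_{i+1}.\]
The last term is at most $4L_1\omega^2$ for $i=1$ and at most $L_1\tau y/2\le y/2$
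for $i=2$. Since $p\in Z_S$ was arbitrary, we obtain
\[g_S(\Psi(x,y))\ge\eps\quad\text{whenever}\quad
2\theta+4L_1\omega^2\le y\le\tau/4.\]

\emph{Step 4: the remaining points.}
Let $\lambda\in Q_0$ and choose $s\in S_0$ with $|\lambda-s|\le\tau/8$. For small
$\delta$ we have $M_s\le(\eps+\tau/4)^{-1}+\delta\le(\eps+\tau/8)^{-1}$. Hence
$g_S(\lambda)\ge1/M_s-|\lambda-s|\ge\eps$.

Steps~3 and~4 show that every $\lambda\in E_\eps(S)\cap Q$ satisfies
$g(\lambda)<\eps+2\theta+4L_1\omega^2$, which proves the theorem.
\end{proof}

\begin{remark}
For $y\ge0$ the point $\Psi(x,y)$ has distance at most $Ly$ from $\sigma_\eps(A)$.
For large $m$ and small $\delta$, the set $E_\eps(S_m)\cap Q$ thus also lies within
Euclidean distance $O(m^{-4}+\delta)$ of $\sigma_\eps(A)$.
\end{remark}

\section{Optimality of the order}\label{sec:opt}

We first show that the enclosure \eqref{eq:old} is at best of first order if
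part of the boundary of $\sigma_\eps(A)$ is further than $\eps$ from the spectrum.

\begin{prop}\label{prop:old}
Let $D$ be a closed disc with $\dist(D,\sigma(A))>\eps$ on which $g-\eps$ takes both
signs. Then there is $c>0$ such that
\[D\cap\bigcap_{s\in S}F_\eps(s)\not\subset\sigma_{\eps+c/m}(A)\]
for every $m\in\N$ and every set $S$ of at most $m$ shifts with $\eps\|R_s\|<1$.
\end{prop}
\begin{proof}
We claim that there are $C,\eta_0>0$ with the following property. If $\lambda\in D$,
$g(\lambda)=\eps+\eta$ with $0<\eta\le\eta_0$, and $\lambda\notin F_\eps(s)$, then
$|\lambda-s|\le C\eta$.

Otherwise there is a sequence of such pairs $(\lambda,s)$ along which $\eta\to0$ and
$r/\eta\to\infty$, where $r=|\lambda-s|$. Let $\gamma=\eps+\eta$ and choose
$p=(a,v)\in\overline Z$ with $|p-\lambda|=\gamma$. Since $g(a)\le v$, a subsequence
with $v\to0$ would produce a point of $\sigma(A)$ within distance $\eps$ of $D$. So
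we may assume that $v\ge v_0>0$, and then $|a-\lambda|\le\kappa\gamma$ with a fixed
$\kappa<1$.

Put $\rho=|p-s|\ge g(s)>\eps$. By Lemma~\ref{lem:shell}, $(p-s)^{-1}=(w,v/\rho^2)$
with $w\in\overline{W(R_s)}$. From $\lambda\notin F_\eps(s)$ we get
\[|w-(\lambda-s)^{-1}|\ge\delta_s=\frac{\eps}{g(s)(g(s)-\eps)}
\ge\frac{\eps}{\rho(\rho-\eps)}.\]
Together with \eqref{eq:inv} this yields
\[\gamma^2\ge\frac{\eps^2r^2}{(\rho-\eps)^2}+\frac{v_0^2r^2}{\rho^2}.\]
Since $\rho-\eps\le r+\eta$ and $\gamma\to\eps$, it follows that
$r/(\rho-\eps)\to1$ and $r/\rho\to0$. In particular $r\to0$. On the other hand,
$\rho^2\le\gamma^2+2\kappa\gamma r+r^2$ implies
\[\frac{\rho-\eps}r\le\frac\eta r+\kappa+\frac r{2\gamma}\to\kappa<1.\]
This contradiction proves the claim.

After decreasing $\eta_0$, we find two discs of equal radius $r_1$ in $D$ on which
$g<\eps$ and $g>\eps+\eta_0$, respectively. Every segment joining them meets the set
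$\set{\lambda\in D}{g(\lambda)=\eps+\eta}$. Hence an orthogonal projection of this
set contains an interval of length $2r_1$. If $mC\eta<r_1$, the set cannot be covered
by $m$ discs of radius $C\eta$. It remains to take $\eta=c/m$ with $c$ small.
\end{proof}

Next we consider arbitrary methods. For real parameters let
\[X(a_1,a_2,a_3,b)=
\begin{pmatrix}0&a_1&0&b\\0&0&a_2&0\\0&0&0&a_3\\0&0&0&0\end{pmatrix}.\]

\begin{theo}\label{theo:lower}
Let $A=X(\sqrt2,\sqrt{20},\sqrt2,0)$, $\eps=(98-\sqrt{9540})^{1/2}\approx0.57$ and
$Q=\overline{B_3(0)}$. Then $\eps$ is regular for $Q$, and there is $c>0$ with the
following property. For every $m\in\N$ and every set $S\subset\varrho(A)$ of at most
$m$ shifts there is a nilpotent $8\times8$ matrix $A'$ such that
\begin{equation}\label{eq:same}
W((A'-s)^{-1})=W(R_s),\qquad\|(A'-s)^{-1}\|=\|R_s\|
\end{equation}
for all $s\in S$, but $\sigma_\eps(A')\cap Q\not\subset\sigma_{\eps+cm^{-4}}(A)$.
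\end{theo}

An enclosure which depends only on the data \eqref{eq:same} and is valid for all
matrices must contain $\sigma_\eps(A')$. Its error for $A$ is therefore at least
$cm^{-4}$, however the shifts are selected.

\begin{proof}
\emph{Step 1: a determinant identity.}
For $\lambda=x+iy$ and $t\in\R$ put
\[\Delta_X(\lambda,t)=\det\bigl((X-\lambda)^*(X-\lambda)-t\bigr),\qquad
u=|\lambda|^2-t.\]
With $\Sigma=a_1^2+a_3^2+b^2$ and $\Pi=a_1a_3$, expansion of the determinant gives
\begin{align*}
\Delta_X=u^4-t\bigl[&(\Sigma+a_2^2)u^2+(\Pi^2+a_2^2\Sigma)u+a_2^2\Pi^2\\
&-(\Pi-a_2b)^2x^2-(\Pi+a_2b)^2y^2\bigr].
\end{align*}
For small $\eta>0$ let $G=X(a_1,2,a_3,1)$, where $a_1a_3=4$ and
$a_1^2+a_3^2=18+\eta$. Then
\begin{align}
\Delta_A&=4t^2-(24u^2+80u+80)t+u^4,\label{eq:detA}\\
\Delta_G&=\Delta_A+tq,\qquad q=(u-4)^2+32y^2-\eta u(u+4).\label{eq:detG}
\end{align}
For $u=4$ the right-hand side of \eqref{eq:detA} equals $4(t^2-196t+64)$. Its roots
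are $\eps^2$ and $196-\eps^2$.

\emph{Step 2: the matrix $A$.}
Since $A$ is unitarily equivalent to $e^{i\vartheta}A$ for all real $\vartheta$, the
function $g$ is radial. For $r>0$ the matrix $(A-r)^*(A-r)$ is tridiagonal with
nonzero off-diagonal entries. Its eigenvalues are therefore simple, and $g(r)$ is
analytic. As $A$ has nonnegative entries, $r/g(r)=\|\sum_{k=0}^3r^{-k}A^k\|$ is
nonincreasing. Thus $g'(r)\ge g(r)/r>0$, and every level is regular, with
$\Psi(x,y)=g^{-1}(\eps+y)e^{2\pi ix}$.

The test vector $(1,1,0,0)/\sqrt2$ shows that
\begin{equation}\label{eq:test}
r^2-g(r)^2\ge\sqrt2\,r-1.
\end{equation}
By continuity there is $r_0>0$ with $r_0^2-g(r_0)^2=4$, and \eqref{eq:test} gives
$r_0<4$. From Step~1 we conclude that $g(r_0)=\eps$ and $r_0^2=4+\eps^2$.

Let $r_\eta=r_0+\kappa\eta$ with $0<\kappa\le1$. By \eqref{eq:detA} and
\eqref{eq:detG},
\[\Delta_G(r_\eta,\eps^2)=-32\eps^2\eta+O(\kappa\eta)+O(\eta^2).\]
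We fix $\kappa$ so small that this is negative for all small $\eta$. Since $g(r)/r$
is nondecreasing, we then have
\begin{equation}\label{eq:witness}
r_\eta\in\sigma_\eps(G)\cap Q,\qquad g(r_\eta)\ge\eps+\eps\kappa\eta/r_0.
\end{equation}

\emph{Step 3: localization.}
Suppose that $t>0$, that $\Delta_G(\lambda,t)=0$, and that
$(A-\lambda)^*(A-\lambda)-t$ is positive or negative semidefinite. We show that, with
absolute constants,
\begin{equation}\label{eq:local}
\lambda=\pm r_0+O(\sqrt\eta),\qquad t=\eps^2+O(\sqrt\eta).
\end{equation}
The dimension is even, so $\Delta_A\ge0$ and hence $q\le0$. This forces
$u=4+O(\sqrt\eta)$, $y=O(\sqrt\eta)$ and $q=O(\eta)$. In the negative semidefinite
case we would have $t\ge\|A-\lambda\|^2\ge|\lambda|^2$, that is, $u\le0$. Therefore
$t\le g(\lambda)^2$. Now \eqref{eq:test} gives $\sqrt2|\lambda|\le u+1$, so $t<16$.
The equation $\Delta_G=0$ reads
\[4t^2-\bigl(784+O(\sqrt\eta)\bigr)t+256+O(\sqrt\eta)=0.\]
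Hence $t=\eps^2+O(\sqrt\eta)$, and $x^2=u+t-y^2$ yields \eqref{eq:local}.

\emph{Step 4: comparison of the data.}
Let $s\ne0$. If $\|(G-s)^{-1}\|>\|R_s\|$, then Step~3 applies with $\lambda=s$ and
$t=\|(G-s)^{-1}\|^{-2}$. In this case $s=\pm r_0+O(\sqrt\eta)$.

Suppose next that $W((G-s)^{-1})\not\subset W(R_s)$. Let $h_X(\mu)$ be the largest
eigenvalue of the Hermitian part $\Real(\mu(X-s)^{-1})$. Since $W(R_s)$ is compact
and convex, $h_G>h_A$ on a nonempty open set of $\mu\in\C$. The function $h_G$ cannot
vanish identically there, because $\det\Real(\mu(G-s)^{-1})$ is a polynomial in $\mu$
and $\bar\mu$ with nonzero coefficient of $\mu^4$. After scaling we thus find $\mu$
with $2h_A(\mu)<2h_G(\mu)=\iota\in\{-1,1\}$. For $\lambda=s+\iota\mu$ and
$t=|\mu|^2$ we have
\[(X-s)^*\bigl[\iota-2\Real(\mu(X-s)^{-1})\bigr](X-s)
=\iota\bigl[(X-\lambda)^*(X-\lambda)-t\bigr].\]
This matrix is positive definite for $X=A$ and singular for $X=G$. By Step~3,
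$|s\mp r_0|=\eps+O(\sqrt\eta)$ for one of the two signs.

\emph{Step 5: rotation.}
Let $A'=A\oplus e^{i\vartheta}G$. The numerical range of a direct sum of matrices is
the convex hull of those of the summands. By Step~4 and the rotational symmetry of
$A$, \eqref{eq:same} can fail at $s$ only if one of the numbers
$|s\mp r_0e^{i\vartheta}|$ is within $O(\sqrt\eta)$ of $0$ or of $\eps$. Since
$r_0-\eps>1$, this requires $|s|\ge1$ for small $\eta$. In view of
\[|s\mp r_0e^{i\vartheta}|^2=|s|^2+r_0^2\mp2r_0|s|\cos(\vartheta-\arg s),\]
the cosine is then confined to four intervals of length $O(\sqrt\eta)$. Each shift
thus rules out a set of angles of measure $O(\eta^{1/4})$, uniformly in $s$.

We take $\eta=c'm^{-4}$ with a small absolute constant $c'$. Then some $\vartheta$ is
not ruled out by any $s\in S$. By \eqref{eq:witness}, the point
$r_\eta e^{i\vartheta}$ proves the assertion with $c=\eps\kappa c'/r_0$.
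\end{proof}

Since $r_0>\eps$, Proposition~\ref{prop:old} applies to the same matrix and the same
$\eps$.

\section{Enclosures under strong approximation}\label{sec:strong}

From now on let $0\in\varrho(A)$. Let $P_n$ be bounded projections onto
finite-dimensional subspaces $U_n\subset H$, and let $A_n$ be invertible operators on
$U_n$. We write $R_{s,n}=(A_n-s)^{-1}$. Following \cite{FJVWZ}, the family
$(P_n,A_n)$ \emph{approximates $A$ strongly} if $P_nx\to x$ and
$A_n^{-1}P_nx\to A^{-1}x$ for all $x\in H$.

\begin{theo}\label{theo:strong}
Assume strong approximation, and let $S\subset\varrho(A)$ be finite and $\delta>0$.
Then there is $n_0$ such that for $n\ge n_0$
\[K_s=B_\delta(W(R_{s,n})),\qquad M_s=\|R_{s,n}\|+\delta\]
are data for $A$ on $S\cap\varrho(A_n)$. With these data,
$\sigma_\eps(A)\subset E_\eps(S\cap\varrho(A_n))$ for all $\eps>0$.
\end{theo}
\begin{proof}
We adapt the argument of \cite[Lemma~3.4]{FJVWZ}. Let $s\in S$, $\|y\|=1$ and
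$x=R_sy$. Then $x_n=A_n^{-1}P_nAx\to x$ and $y_n=(A_n-s)x_n\to y$. Therefore
\[\frac{\ip{x_n}{y_n}}{\|y_n\|^2}\to\ip{R_sy}{y},\qquad
\frac{\|x_n\|}{\|y_n\|}\to\|R_sy\|.\]
If $s\in\varrho(A_n)$, the first quotient belongs to $W(R_{s,n})$ and the second is
at most $\|R_{s,n}\|$. We apply this to finitely many $y$ for which the numbers
$\ip{R_sy}{y}$ form a $\delta/2$-net of $W(R_s)$, and to one $y$ with
$\|R_sy\|>\|R_s\|-\delta$. This proves the first assertion, and the second follows
from Theorem~\ref{theo:encl}.
\end{proof}

\begin{remark}
In contrast to \cite[Theorem~3.6]{FJVWZ}, we do not assume
$\sup_n\|R_{s,n}\|<\infty$, there is no restriction on $\eps$, and the norms
$\|R_s\|$ need not be known. If they are known, as in that theorem, we may take
$M_s=\|R_s\|$. For small $\delta$, Theorem~\ref{theo:encl}(b) then shows that our set
is contained in the enclosure given there.
\end{remark}

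\section{Enclosures under uniform approximation}\label{sec:unif}

Suppose now that numbers $\alpha_n\to0$ are known with
\[\|A^{-1}-A_n^{-1}P_n\|\le\alpha_n.\]
Then $A$ has compact resolvent, so Proposition~\ref{prop:regular} applies. For
$s\in\varrho(A_n)$ put
\[k_{s,n}=1+|s|\,\|R_{s,n}P_n\|,\qquad\delta_{s,n}=2k_{s,n}^2\alpha_n.\]
Given $S\subset\C$, we keep the shifts $s\in S\cap\varrho(A_n)$ with
$2|s|k_{s,n}\alpha_n\le1$. We denote by $E_{\eps,n}(S)$ the set formed from these
shifts with
\[K_s=\set{w}{\dist(w,W(R_{s,n}P_n))\le\delta_{s,n}},\qquad
M_s=\|R_{s,n}P_n\|+\delta_{s,n}.\]
It depends on $A$ only through $A_n$, $P_n$ and $\alpha_n$. If $P_n\ne I$ is
orthogonal, then $\|R_{s,n}P_n\|=\|R_{s,n}\|$, and $W(R_{s,n}P_n)$ is the convex hull
of $W(R_{s,n})$ and $0$.

\begin{theo}\label{theo:unif}
\begin{enumerate}
\item For all $S\subset\C$, $n\in\N$ and $\eps>0$ we have
$\sigma_\eps(A)\subset E_{\eps,n}(S)$.
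\item Let $\eps$ be regular for $Q$ and let $S_m$ be as in Theorem~\ref{theo:rate}.
Then there is $C>0$ such that
\[E_{\eps,n}(S_m)\cap Q\subset\sigma_{\eps+C(m^{-4}+\alpha_n)}(A)
\quad\text{for all }m,n\in\N.\]
\end{enumerate}
\end{theo}
\begin{proof}
Let $T,T'$ be bounded operators with $\|T-T'\|\le\alpha$, $\|(I-sT)^{-1}\|\le k$ and
$2|s|k\alpha\le1$. A Neumann series shows that $I-sT'$ has an inverse of norm at most
$2k$. Hence the operator
\begin{equation}\label{eq:pert}
T(I-sT)^{-1}-T'(I-sT')^{-1}=(I-sT)^{-1}(T-T')(I-sT')^{-1}
\end{equation}
has norm at most $2k^2\alpha$. For $T=A^{-1}$, the operator $I-sT$ is invertible if
and only if $s\in\varrho(A)$. In that case $(I-sT)^{-1}=I+sR_s$ and
$T(I-sT)^{-1}=R_s$. The same holds for $T=A_n^{-1}P_n$, with $\varrho(A_n)$ and
$R_{s,n}P_n$ in place of $\varrho(A)$ and $R_s$.

(a) Take $T=A_n^{-1}P_n$ and $T'=A^{-1}$. Every shift that is kept belongs to
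$\varrho(A)$ and satisfies $\|R_s-R_{s,n}P_n\|\le\delta_{s,n}$. So $K_s$ and $M_s$ are
data with tolerance $2\delta_{s,n}$, and Theorem~\ref{theo:encl} applies.

(b) The sets $S_m$ lie in a compact set $Q'\subset\varrho(A)$. We use \eqref{eq:pert}
with $T=A^{-1}$ and $T'=A_n^{-1}P_n$. If $\alpha_n$ is below a fixed threshold, then
$Q'\subset\varrho(A_n)$ and $k_{s,n}$ is bounded uniformly in $s\in Q'$ and $n$. After
lowering the threshold, all shifts are kept and the tolerance is $O(\alpha_n)$.
Theorem~\ref{theo:rate} now gives the claim. Above the threshold the claim holds for
large $C$ because $g$ is bounded on $Q$.
\end{proof}

Part (a) holds in the whole plane and for every $n$. The corresponding result
\cite[Proposition~4.8]{FJVWZ} is restricted to bounded sets and to $n\ge n_0$, and it
has no counterpart of part (b).

\begin{example}
Let $\Omega\subset\R^2$ be a bounded convex polygon and $H=L^2(\Omega)$. Let $A$ be
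associated with the form
\[a(u,v)=\int_\Omega\Bigl(\sum_{i,j}a_{ij}u_{x_i}\bar v_{x_j}
+\sum_ib_iu_{x_i}\bar v+cu\bar v\Bigr)dx\]
on $H_0^1(\Omega)$. We assume that $(a_{ij})$ is real, symmetric and uniformly
elliptic, that $a_{ij}$ and $b_i$ are Lipschitz, and that $c$ is bounded. We also
assume that the form is coercive with constant $\gamma$, and denote its bound by $M$.
Then $\D(A)=\D(A^*)=H^2\cap H_0^1$ by \cite[Theorem~3.2.1.2]{Gri}.

Let $U_n\subset H_0^1$ be the continuous piecewise linear functions on shape-regular
triangulations with mesh sizes $h_n\to0$. Let $P_n$ be the orthogonal projections and
$A_n$ the Galerkin operators. Nodal interpolation satisfies
$\|u-I_nu\|_{H^1}\le c_Ih_n\|u\|_{H^2}$. We apply the Aubin--Nitsche argument
\cite[Section~3.2]{Cia}. For $u=A^{-1}f$, $u_n=A_n^{-1}P_nf$ and $z=(A^*)^{-1}f'$,
Galerkin orthogonality and C\'ea's lemma give
\[|\ip{u-u_n}{f'}|=|a(u-u_n,z-I_nz)|
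\le\frac{M^2c_I^2}{\gamma}h_n^2\|u\|_{H^2}\|z\|_{H^2}.\]
So we may take
\[\alpha_n=\frac{M^2c_I^2}{\gamma}\,
\|A^{-1}\|_{L^2\to H^2}\,\|(A^*)^{-1}\|_{L^2\to H^2}\,h_n^2.\]
For every compact $Q$ and all $\eps$ outside a set accumulating at most at $0$,
Theorem~\ref{theo:unif} yields
\[\sigma_\eps(A)\subset E_{\eps,n}(S_m),\qquad
E_{\eps,n}(S_m)\cap Q\subset\sigma_{\eps+C(m^{-4}+h_n^2)}(A).\]
If the $b_i$ are merely bounded, \cite[Lemma~5.1]{FJVWZ} gives $\alpha_n=O(h_n)$, and
the same inclusions hold with $h_n$ in place of $h_n^2$.
\end{example}

\end{document}
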